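\documentclass[12pt]{amsart}
\usepackage{amsfonts,amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\fA}{\mathfrak{A}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\CLK}{\mathrm{CLK}^n}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\di}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\begin{document}
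\title[Uniform factorisation of invertible measures]{Uniform factorisation of invertible measures and quasi-infinite divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By results of Taylor and of Berger and Lindner, an invertible complex measure on $\bR^n$ is the convolution of a Dirac measure, an exponential and finitely many explicit one-dimensional factors. We prove a norm-controlled factorisation, valid on every locally compact abelian group: if $\|\mu\|\le K$ and $\|\mu^{-1}\|\le K$, then $\mu=\beta_1\ast\ldots\ast\beta_p\ast\exp(\nu)$, where the $\beta_j$ are explicit factors of Blaschke type and both $p$ and $\|\nu\|$ are bounded in terms of $K$ alone. In particular, the Wiener algebra norm of $\log|f|$ is controlled by the norms of $f$ and $1/f$. We also show that a probability distribution on $\bR^n$ with an atom is quasi-infinitely divisible if and only if it is invertible, whatever its continuous singular part. This determines which quasi-infinitely divisible distributions are continuous, and it solves the factor problem of Lindner, Pan and Sato for all distributions with an atom.
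\end{abstract}
\maketitle

\section{Introduction}\label{S1}

All complex measures in this paper are finite and regular. Those on a locally compact abelian group $G$ form a commutative Banach algebra $M(G)$ under convolution, with the total variation norm $\|\cdot\|$ and with the Dirac measure $\delta_0$ as identity. A measure is called \emph{invertible} if it has an inverse in this algebra. The obvious examples are the Dirac measures $\delta_\gamma$ and the exponentials $\exp(\nu)=\sum_{j\ge0}\nu^{\ast j}/j!$.

For $G=\bR^n$ the remaining examples are known. Write $\widehat\mu(z)=\int\re^{\ri z^Tx}\mu(\di x)$ for the characteristic function of $\mu$. For a unit vector $u$, let $\sigma_u$ be the signed measure with characteristic function $(1+\ri u^Tz)/(1-\ri u^Tz)$, and let $\tau_u$ be the image of $t^{-1}\re^{-|t|}\,\di t$ under $t\mapsto tu$, defined on the Borel sets that are bounded away from zero.

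\begin{theorem}\label{t-BL}
{\rm (Taylor~\cite{T71} for $n=1$; Berger and Lindner~\cite[Thms.~2.1 and 2.4]{BL25}).}
For $\mu\in M(\bR^n)$ the following are equivalent, where $\gamma\in\bR^n$, the $m_j$ are integers and the $u_j$ are unit vectors:
\begin{enumerate}
\item[(i)] $\mu$ is invertible.
\item[(ii)] $\mu$ is of the form $\delta_\gamma\ast\sigma_{u_1}^{\ast m_1}\ast\ldots\ast\sigma_{u_p}^{\ast m_p}\ast\exp(\nu)$ with $\nu\in M(\bR^n)$.
\item[(iii)] For some $c\ne0$ and $\nu_0\in M(\bR^n)$, the function $\widehat\mu$ is of the form
\begin{equation}\label{eq-BL}
\widehat\mu(z)=c\,\exp\Big\{\ri\gamma^Tz+\int_{\bR^n}(\re^{\ri z^Tx}-1)\Big(\nu_0+\sum_{j=1}^pm_j\tau_{u_j}\Big)(\di x)\Big\}.
\end{equation}
\end{enumerate}
If $\mu$ is real-valued, then $\nu_0$ can be chosen real-valued.
\end{theorem}

We deal with two questions that this theorem raises.

The first is whether there is a version with bounds. Theorem~\ref{t-BL} gives no information on $\|\nu\|$, and in fact $\|\nu\|$ can be arbitrarily large while $\|\mu\|$ and $\|\mu^{-1}\|$ are at most $3$ (Remark~\ref{r-needed}). It is well known that qualitative theorems on measure algebras need not hold uniformly. For instance, the norm of $1/f$ in the Wiener algebra is not controlled by the norm of $f$ and $\inf|f|$; see Stafney~\cite{Stafney} and Nikolski~\cite{Nikolski}. Ohrysko~\cite{Ohrysko} recently showed by a compactness argument that $\|\mu^{-1}\|$ is controlled, uniformly in $G$, when $\|\mu\|\le1$ and $\inf|\widehat\mu|\ge\delta>1/2$. For idempotent measures, which correspond to the zeroth cohomology group of the Gelfand space of $M(G)$, a uniform structure theorem with explicit bounds is due to Green and Sanders~\cite{GS08}. Invertible measures modulo exponentials correspond to the first cohomology group, and our first main result is a uniform structure theorem for them. To our knowledge it is new even for $G=\bZ$, and even for measures with positive characteristic function.

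The second question concerns the motivation of~\cite{BL25}. A probability distribution $\mu$ is \emph{quasi-infinitely divisible} if $\widehat\mu$ is a quotient of two infinitely divisible characteristic functions, see~\cite{BKL21,LPS18}. By \eqref{eq-BL}, every invertible distribution has this property, and one would like to know how far the converse is true.

Most known criteria for quasi-infinite divisibility concern distributions with an atom. Cuppens~\cite[Thm.~4.3.7]{Cuppens} showed that an atom of mass greater than $1/2$ suffices. Lattice distributions were treated by Lindner, Pan and Sato~\cite{LPS18}, and general discrete distributions by Khartov~\cite{Kh21} and Alexeev and Khartov~\cite{AK23}. Berger~\cite{B19} and Berger and Kutlu~\cite{BK23} added an absolutely continuous part, and Khartov~\cite{Kh25a} added a continuous singular part that is dominated by the discrete part. Without such a restriction, Khartov~\cite{Kh25b} obtained necessary conditions on the characteristic function. Our second main result says that a distribution with an atom is quasi-infinitely divisible exactly when it is invertible. Its proof is short and independent of the first.

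The proof of the first result uses the general form of Taylor's theorem. Let $S$ be a compact abelian topological semigroup with identity $e$. An \emph{$L$-subalgebra} of $M(S)$ is a closed subalgebra which contains, with each of its elements $\ell$, all measures that are absolutely continuous with respect to $|\ell|$. It is a \emph{group algebra} if it is isomorphic to $L^1(H)$ for some locally compact abelian group $H$, by an algebra isomorphism preserving norm and order.

\begin{theorem}\label{t-Taylor}
{\rm (Taylor~\cite[Sect.~4]{T71}, see also \cite[Sect.~8.2]{T73}).}
Let $N$ be a semisimple $L$-subalgebra of $M(S)$ containing $\delta_e$. Every invertible element of $N$ can be written as $\mu_1\ast\ldots\ast\mu_p\ast\exp(\nu)$, where $\nu\in N$ and each $\mu_j$ is an invertible element of $\bC\delta_e+L_j$ for some group algebra $L_j\subset N$.
\end{theorem}

Taylor works with semisimple commutative convolution measure algebras, of which these $N$ are the standard examples. We apply his theorem to an algebra built from an ultraproduct of measure algebras. Most of the work lies in showing that the abstract factors $\mu_j$ come from explicit measures on the original groups.

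Section~\ref{S2} contains the statements and Section~\ref{S3} the preliminaries. In Section~\ref{S4} we outline the proof of the uniform factorisation and construct the semigroup $S$. Sections~\ref{S5} and~\ref{S6} identify the factors. The proofs are completed in Section~\ref{S7}, and Section~\ref{S8} gives further applications to quasi-infinitely divisible distributions.

\section{Statement of the main results}\label{S2}

Let $\Gamma$ be the dual group of $G$, written additively, and put $\widehat\mu(z)=\int_Gz(x)\,\mu(\di x)$ for $z\in\Gamma$.

\begin{definition}\label{d-Blaschke}
We call $\beta\in M(G)$ a \emph{Blaschke measure} if there are an open subgroup $\Lambda\subset\Gamma$ and $z_0\in\Gamma$ such that $\widehat\beta=1$ outside $z_0+\Lambda$, and either
\begin{equation}\label{eq-B1}
\widehat\beta(z_0+z)=\frac{r-\xi(z)}{1-r\xi(z)},\quad z\in\Lambda,
\end{equation}
with $r\in[0,1)$ and a continuous character $\xi$ of $\Lambda$, or
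\begin{equation}\label{eq-B2}
\widehat\beta(z_0+z)=\frac{q(z)-\ri}{q(z)+\ri},\quad z\in\Lambda,
\end{equation}
with a continuous homomorphism $q:\Lambda\to\bR$.
\end{definition}

On $\bR^n$ we must have $\Lambda=\bR^n$, and the characteristic functions in question are
\begin{equation}\label{eq-BRn}
\frac{r-\re^{\ri(u^Tz+s)}}{1-r\re^{\ri(u^Tz+s)}}\quad\text{and}\quad\frac{u^Tz+s-\ri}{u^Tz+s+\ri},\qquad u\in\bR^n,\ s\in\bR.
\end{equation}
Every Blaschke measure satisfies $|\widehat\beta|=1$ and $\|\beta\|=\|\beta^{-1}\|\le3$, see Lemma~\ref{l-Blaschke}.

\begin{theorem}[Uniform factorisation of invertible measures]\label{t-main1}
For every $K\ge1$ there is a constant $C(K)<\infty$ with the following property. If $G$ is a locally compact abelian group and $\mu\in M(G)$ is invertible with $\|\mu\|\le K$ and $\|\mu^{-1}\|\le K$, then there are $p\in\bN_0$, Blaschke measures $\beta_1,\ldots,\beta_p$ and $\nu\in M(G)$ such that
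\begin{equation}\label{eq-main1}
\mu=\beta_1\ast\ldots\ast\beta_p\ast\exp(\nu),\qquad p\le C(K),\quad\|\nu\|\le C(K).
\end{equation}
\end{theorem}

Conversely, such a product and its inverse have norm at most $3^p\re^{\|\nu\|}$. Hence \eqref{eq-main1} characterises the families of measures that are bounded together with their inverses. The constant does not depend on $G$, so for $G=\bR^n$ it does not depend on the dimension. Our proof gives no explicit value for $C(K)$.

\begin{remark}\label{r-needed}
The factors of Theorem~\ref{t-BL} are not enough for a uniform statement. For $|\xi|=1$ we have
\begin{equation}\label{eq-logB}
\frac{r-\xi}{1-r\xi}=-\xi\exp\Big\{\sum_{l\in\bZ\setminus\{0\}}\frac{r^{|l|}}{l}\,\xi^l\Big\}.
\end{equation}
Take $\xi=\re^{\ri z}$, $z\in\bR$. The L\'evy type measure in \eqref{eq-BL} is unique away from zero, see \cite[Rem.~2.6]{BL25}. So in every representation of this Blaschke measure as in Theorem~\ref{t-BL}~(ii), the measure $\nu$ has mass $r^{|l|}/l$ at each integer $l\ne0$. Therefore $\|\nu\|\ge-2\log(1-r)$, which is unbounded as $r\uparrow1$.
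\end{remark}

Let $A(\bT)\cong M(\bZ)$ be the Wiener algebra on the unit circle $\bT$, with norm $\|\cdot\|_A$.

\begin{corollary}[Norm-controlled logarithms]\label{c-log}
(a) If $\mu$ is as in Theorem~\ref{t-main1}, then $\log|\widehat\mu|$ is the characteristic function of a complex measure of norm at most $C(K)$.\\
(b) If $\|f\|_A\le K$ and $\|1/f\|_A\le K$, then
$$f(\zeta)=\re^{g(\zeta)}\prod_{j=1}^p\frac{\zeta^{n_j}-a_j}{1-\overline{a_j}\,\zeta^{n_j}},\quad\zeta\in\bT,$$
with $n_j\in\bZ$, $|a_j|<1$, $p\le C(K)$ and $\|g\|_A\le C(K)+\pi$.\\
(c) If in addition $f>0$, then $\|\log f\|_A\le C(K)$. Moreover, the outer function $f_+$ with $|f_+|^2=f$ and its reciprocal have norm at most $\re^{C(K)/2}$ in $A(\bT)$.
\end{corollary}

These bounds are not instances of the holomorphic functional calculus, see Example~\ref{ex-WP}.

For the second main result, a \emph{complex L\'evy type measure} is a set function $\rho_1-\rho_2+\ri(\rho_3-\rho_4)$ on the Borel sets bounded away from zero, where the $\rho_j$ are L\'evy measures on $\bR^n$.

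\begin{definition}\label{d-CLK}
Let $\CLK$ be the set of all $\mu\in M(\bR^n)$ such that $\widehat\mu=c\,\re^{\Psi}$, where $c\ne0$ and
$$\Psi(z)=\ri\gamma^Tz-\tfrac12z^TAz+\int_{\bR^n}\big(\re^{\ri z^Tx}-1-\ri z^Tx\one_{\{|x|\le1\}}\big)\,\nu(\di x)$$
for some $\gamma\in\bC^n$, some symmetric $A\in\bC^{n\times n}$ and some complex L\'evy type measure $\nu$.
\end{definition}

A probability distribution is quasi-infinitely divisible if and only if it has such a representation with real $(A,\nu,\gamma)$. This \emph{characteristic triplet} is unique, and $\nu$ is called the \emph{quasi-L\'evy measure}, see \cite{BKL21,LPS18}.

\begin{theorem}[Invertibility and quasi-infinite divisibility]\label{t-main2}
A complex measure $\mu\in M(\bR^n)$ is invertible if and only if it belongs to $\CLK$ and has an atom. A probability distribution on $\bR^n$ with an atom is quasi-infinitely divisible if and only if it is invertible.
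\end{theorem}

By a theorem going back to Doeblin, an infinitely divisible distribution is continuous if and only if it has a Gaussian component or an infinite L\'evy measure \cite[Thm.~27.4]{Sato}. Lindner, Pan and Sato~\cite[Open Question~7.2]{LPS18} asked whether this extends to quasi-infinitely divisible distributions, and Berger~\cite{B19} gave a counterexample. The correct criterion is the following.

\begin{corollary}[Characterisation of continuity]\label{c-Doeblin}
Let $\mu$ be a quasi-infinitely divisible distribution on $\bR^n$ with characteristic triplet $(A,\nu,\gamma)$. Then $\mu$ has an atom if and only if $A=0$ and $\nu-\sum_{j=1}^pm_j\tau_{u_j}$ has finite total variation for some $p\in\bN_0$, integers $m_j$ and unit vectors $u_j$. If $\mu$ is symmetric, it is continuous if and only if $A\neq0$ or $|\nu|(\bR^n)=\infty$.
\end{corollary}

It was also asked in \cite{LPS18} whether quasi-infinite divisibility passes to factors. This fails in general (Khartov~\cite{Kh24}). Positive answers for special classes of distributions with an atom were given in \cite{B19,Kh25a,LPS18}, and it turns out that the atom is all that is needed.

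\begin{corollary}[Factors]\label{c-factors}
Let $\mu_1,\mu_2$ be probability distributions on $\bR^n$ such that $\mu_1\ast\mu_2$ is quasi-infinitely divisible and has an atom. Then $\mu_1$ and $\mu_2$ are quasi-infinitely divisible.
\end{corollary}

\section{Preliminaries and notation}\label{S3}

Haar measure on $G$ is written $\di x$. The measure with density $g$ with respect to $\mu$ is $g\mu$, and $\check\mu$ is the image of $\mu$ under $x\mapsto-x$. Product measures are regular Borel products.

The \emph{characters} of a commutative unital Banach algebra are its non-zero multiplicative linear functionals, and they form its Gelfand space. An element $a$ is \emph{quasinilpotent} if $\|a^m\|^{1/m}\to0$, or equivalently if every character vanishes at $a$. We use the following part of the Arens--Royden theorem \cite{Arens,Royden}: an element whose Gelfand transform has a continuous logarithm on the Gelfand space is an exponential. In particular this applies to the identity plus a quasinilpotent element.

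\begin{lemma}\label{l-Blaschke}
Each function described in Definition~\ref{d-Blaschke} is the characteristic function of a measure $\beta=\delta_0-2\overline{z_0}\,\kappa$, where $\kappa$ is a probability measure with
\begin{equation}\label{eq-kappa}
2\,\kappa\ast\check\kappa=\kappa+\check\kappa.
\end{equation}
The measure $\beta$ is invertible, and $\|\beta\|=\|\beta^{-1}\|\le3$.
\end{lemma}

\begin{proof}
Call the function $F$, and put $h=(1-F(z_0+\cdot))/2$. Then $h$ vanishes outside $\Lambda$. On $\Lambda$ it equals
$$\frac{1-r}{2}(1+\xi)\sum_{l\ge0}r^l\xi^l\qquad\text{or}\qquad\frac1{1-\ri q}=\int_0^\infty\re^{\ri tq}\re^{-t}\,\di t.$$
So $h$ is continuous and positive definite with $h(0)=1$, and $h=\widehat\kappa$ for a probability measure $\kappa$ by Bochner's theorem. The identity $|1-2h|=|F|=1$ is \eqref{eq-kappa}. Since $1/F=\overline F$, the inverse of $\beta$ is the complex conjugate of $\check\beta$.
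\end{proof}

We fix a free ultrafilter on $\bN$. Limits in the index $k$, and the words \lq almost all $k$\rq, always refer to this ultrafilter. For functions $\Phi_k:Z_k\to[0,\infty]$ on arbitrary non-empty sets, choosing nearly extremal points gives
\begin{equation}\label{eq-transfer}
\lim_k\sup\Phi_k=\max_{(z_k)}\lim_k\Phi_k(z_k),\qquad\lim_k\inf\Phi_k=\min_{(z_k)}\lim_k\Phi_k(z_k).
\end{equation}

Let $G_k$ be locally compact abelian groups with duals $\Gamma_k$. The \emph{ultraproduct} $\fM$ consists of the bounded sequences $a_k\in M(G_k)$, modulo those with $\lim_k\|a_k\|=0$. We write $a=[a_k]$ and $\|a\|=\lim_k\|a_k\|$. This is a commutative Banach algebra, whose product we write as $ab$ and whose identity is $\delta=[\delta_0]$. It is also a Banach lattice with $|a|=[\,|a_k|\,]$. We have $|ab|\le|a||b|$, and $\|ab\|=\|a\|\|b\|$ for $a,b\ge0$.

The \emph{characteristic function} of $a\in\fM$ is defined on the group $\Gamma^*=\prod_k\Gamma_k$ by
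$$\widehat a(z)=\lim_k\widehat{a_k}(z_k).$$
By \eqref{eq-transfer}, $\widehat a=0$ if and only if $\lim_k\|\widehat{a_k}\|_\infty=0$.

\section{Plan for the proof of Theorem~\ref{t-main1} and construction of the semigroup}\label{S4}

A sequence of counterexamples to Theorem~\ref{t-main1} defines an invertible element of $\fM$. To factorise it, we shall
\begin{enumerate}
\item[(i)] represent a large subalgebra of $\fM$, modulo its radical, on a compact semigroup, so that Theorem~\ref{t-Taylor} applies;
\item[(ii)] find a class of elements of $\fM$ that are determined by their characteristic functions up to quasinilpotent elements, and that includes the lifts of the group algebras;
\item[(iii)] construct Blaschke measures on the groups $G_k$ with the required characteristic functions in the limit.
\end{enumerate}
Step (i) is carried out now. Steps (ii) and (iii) follow in Sections~\ref{S5} and~\ref{S6}.

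A \emph{base} is an element $\omega=[\omega_k]$, where the $\omega_k$ are probability measures with $\delta_0\le C\omega_k$ and $\omega_k\ast\omega_k\le C\omega_k$ for some constant $C$. We say that $\omega$ \emph{dominates} $a\in\fM$ if $|a|\le C'\omega$ for some $C'$, or equivalently if $a$ has a representative with $|a_k|\le C'\omega_k$.

Any finitely many elements of $\fM$ are dominated by a common base. Indeed, choose probability measures $\eta_k$ such that their representatives are bounded by a constant times $\eta_k$, and let $\omega_k$ be proportional to $\sum_{j\ge0}(j+1)^{-2}\eta_k^{\ast j}$. The elements dominated by $\omega$ form a unital subalgebra. We denote its closure by $\fA=\fA_\omega$, and the Gelfand space of $\fA$ by $\Delta=\Delta_\omega$.

For uniformly bounded Borel functions $g_k$ on $G_k$, define $[g_k](x)=\lim_kg_k(x_k)$ on $\Omega=\prod_kG_k$. Loeb's construction~\cite{Loeb} gives a probability measure on $\Omega$, also denoted by $\omega$, such that $\int[g_k]\,\di\omega=\lim_k\int g_k\,\di\omega_k$. Every element of the unit ball of $L^\infty(\omega)$ has the form $[g_k]$ with $|g_k|\le1$. The map $[g_k]\mapsto[g_k\omega_k]$ extends to an isometric lattice isomorphism from $L^1(\omega)$ onto $\fA$.

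We therefore regard the elements of $\fA$ as measures on $\Omega$, and the bounded linear functionals on $\fA$ as functions $\chi\in L^\infty(\omega)$. The pairing is $\pair{[g_k]}{[a_k]}=\lim_k\int g_k\,\di a_k$. The element $\chi a\in\fA$ is defined, and
\begin{equation}\label{eq-chia}
\|\chi a\|=\pair{|\chi|}{|a|}=\sup\{|\pair{\chi}{c}|:|c|\le|a|\}.
\end{equation}
Each $z\in\Gamma^*$ is an element of $\Delta$ of modulus one, and $\pair za=\widehat a(z)$.

The characters of $M(G)$ are given by functions that are multiplicative almost everywhere (\v{S}re\u{\i}der~\cite{Sreider}). The usual proof does not apply to $\fA$, since a limit of functions of two variables need not be measurable for the product of the limiting $\sigma$-algebras. We replace it by a count of pairings.

\begin{lemma}\label{l-mult}
Let $\chi=[g_k]$ with $|g_k|\le1$, and put $d_k(x,y)=g_k(x+y)-g_k(x)g_k(y)$. Then $\chi\in\Delta$ if and only if $\lim_kg_k(0)=1$ and
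$$D:=\lim_k\iint|d_k|^2\,\di\omega_k\,\di\omega_k=0.$$
Consequently, if $\chi,\chi'\in\Delta$, then $\chi\chi'$, $\overline\chi$ and $|\chi|$ belong to $\Delta$.
\end{lemma}

\begin{proof}
The first condition says that $\pair\chi\delta=1$. If $D=0$, then $\chi$ is multiplicative on dominated elements, and hence on $\fA$.

Conversely, let $\chi\in\Delta$. Applying multiplicativity to elements $[u_k\omega_k]$ and $[v_k\omega_k]$ and using \eqref{eq-transfer}, we get
\begin{equation}\label{eq-cut}
\varepsilon_k:=\sup_{|u|,|v|\le1}\Big|\iint d_k(x,y)u(x)v(y)\,\omega_k(\di x)\,\omega_k(\di y)\Big|\longrightarrow0.
\end{equation}
Let $b_k$ be the image of $\overline{d_k}\,\omega_k\otimes\omega_k$ under addition. Then $b=[b_k]$ is dominated by $\omega$, and $\pair\chi b=D$ by \eqref{eq-cut}.

Let $X_1,\ldots,X_{2m}$ be independent with distribution $\omega_k$. There are $N_m=(2m-1)!!$ partitions $Q$ of $\{1,\ldots,2m\}$ into pairs. For each of them put $Y_Q=\prod_{\{i,j\}\in Q}d_k(X_i,X_j)$. Then
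$$\lim_k\bE\big[g_k(X_1+\ldots+X_{2m})\overline{Y_Q}\big]=\pair\chi{b^m}=D^m,\qquad\lim_k\bE|Y_Q|^2=D^m.$$
If $Q\ne Q'$, choose $\{i,j\}\in Q\setminus Q'$ and condition on all variables except $X_i$ and $X_j$. Then $Y_Q\overline{Y_{Q'}}$ is the product of $d_k(X_i,X_j)$, a function of $X_i$ and a function of $X_j$. Hence $|\bE Y_Q\overline{Y_{Q'}}|\le4^m\varepsilon_k$.

The Cauchy--Schwarz inequality, applied to $\sum_QY_Q$ and $g_k(X_1+\ldots+X_{2m})$, now gives $N_mD^m\le(N_mD^m)^{1/2}$. Since $N_m^{1/m}\to\infty$, it follows that $D=0$.

The two conditions are preserved under products, conjugation and taking the modulus, which proves the last assertion.
\end{proof}

With this lemma, Taylor's construction of the structure semigroup~\cite{T65} can be carried over.

\begin{proposition}\label{p-semigroup}
There are a compact abelian topological semigroup $S$ with identity $e$, a semisimple $L$-subalgebra $N$ of $M(S)$, a surjective algebra homomorphism $\theta:\fA\to N$ with $\theta(\delta)=\delta_e$, and a linear right inverse $\iota$ of $\theta$, with the following property. Every $\chi\in\Delta$ can be regarded as a continuous function on $S$ in such a way that
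$$\pair\chi a=\int_S\chi\,\di\theta(a)\quad(a\in\fA),\qquad\|\chi\,\iota(\ell)\|=\|\chi\ell\|\quad(\ell\in N).$$
\end{proposition}

\begin{proof}
By Lemma~\ref{l-mult}, the closed linear span of $\Delta$ in $L^\infty(\omega)$ is a unital $C^*$-algebra. We identify it with $C(S)$ for a compact space $S$, and let $\theta(a)$ be the measure representing $\varphi\mapsto\pair\varphi a$.

Let $\varphi=\sum_jc_j\chi_j$ be a finite sum with $\chi_j\in\Delta$. For probability measures $a,b\in\fA$,
$$\Big|\sum_jc_j\pair{\chi_j}a\pair{\chi_j}b\Big|=|\pair\varphi{ab}|\le\|\varphi\|_\infty.$$
By the Hahn--Banach theorem, the images of such $a$ are weak-$*$ dense in the probability measures on $S$. Hence $|\sum_jc_j\chi_j(s)\chi_j(t)|\le\|\varphi\|_\infty$ for all $s,t\in S$. Thus $\chi\mapsto\chi(s)\chi(t)$ extends to a character of $C(S)$, that is, to evaluation at a point $st\in S$. Similarly, $\theta(\delta)$ is evaluation at a point $e$, and $\chi(e)=1$ for all $\chi\in\Delta$.

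The functions $\chi\in\Delta$ separate the points of $S$ and generate its topology. So $S$ is an abelian topological semigroup with identity $e$, and testing against $\Delta$ shows that $\theta(ab)=\theta(a)\ast\theta(b)$.

Let $N$ consist of the measures that are absolutely continuous with respect to $\theta(\omega)$. Then $\theta(\fA)\subset N$. The map $\varphi\,\theta(\omega)\mapsto\varphi\,\omega$, $\varphi\in C(S)$, is isometric. It extends to a right inverse $\iota:N\to\fA$ of $\theta$ which commutes with multiplication by $C(S)$. So $N=\theta(\fA)$ is an $L$-subalgebra. It is semisimple because $\Delta$ separates its elements.
\end{proof}

Let $L\subset N$ be a group algebra, identified with $L^1(H)$, and let $X$ be the dual group of $H$. The restriction of $\chi\in\Delta$ to $L$ is either given by a point $\chi_L\in X$, or it is zero, in which case we put $\chi_L=\infty$. The map $\chi\mapsto\chi_L$ from $\Delta$ to $X\cup\{\infty\}$ is continuous, and
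\begin{equation}\label{eq-restriction}
\pair\chi{\iota(\ell)}=\widehat\ell(\chi_L),\quad\ell\in L,
\end{equation}
where $\widehat\ell$ is the Fourier transform on $H$ and $\widehat\ell(\infty)=0$.

An isometric lattice isomorphism between $L^1$-spaces takes multiplication operators to multiplication operators and preserves integrals. So multiplication by $\chi$ on $L$ is multiplication by $\chi_L$ on $L^1(H)$, or is zero if $\chi_L=\infty$. Consequently,
\begin{equation}\label{eq-Lhom}
\|\chi\,\iota(\ell)\|\in\{0,\|\iota(\ell)\|\}\quad\text{for all }\chi\in\Delta,\ \ell\in L,
\end{equation}
and $z\mapsto z_L$ is a group homomorphism from $\Gamma^*$ to $X$.

\section{Homogeneous elements and their characteristic functions}\label{S5}

\begin{definition}
An element $a\in\fM$ is \emph{homogeneous} if there is a base $\omega$ with $a\in\fA_\omega$ such that $\|\chi a\|\in\{0,\|a\|\}$ for all $\chi\in\Delta_\omega$.
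\end{definition}

In other words, each character either vanishes $|a|$-almost everywhere or has modulus one $|a|$-almost everywhere. By \eqref{eq-chia} and restriction of characters, the condition persists for every base that dominates $\omega$. So for finitely many homogeneous elements we may, and do, choose one base which dominates all of them and for which each satisfies the condition.

\begin{example}\label{ex-hom}
(a) If $\ell$ lies in a group algebra, then $\iota(\ell)$ is homogeneous by \eqref{eq-Lhom}.\\
(b) If the $\beta_k$ are Blaschke measures, then $[\beta_k]-\delta$ is homogeneous. Its modulus is $2\kappa$, where $\kappa=[\kappa_k]$ comes from Lemma~\ref{l-Blaschke}. Take a base dominating $\kappa$ and $\check\kappa=[\check\kappa_k]$, and apply the character $|\chi|$ to \eqref{eq-kappa}. The numbers $s=\|\chi\kappa\|$ and $t=\|\chi\check\kappa\|$ lie in $[0,1]$ and satisfy $s(1-t)+t(1-s)=0$. Hence $s=t\in\{0,1\}$.
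\end{example}

The aim of this section is the following result.

\begin{theorem}\label{t-visible}
If $a,b\in\fM$ are homogeneous and $\widehat a=\widehat b$, then $a-b$ is quasinilpotent.
\end{theorem}

Call a measurable set $E\subset\Omega$ \emph{absorbing} if the elements of $\fA$ carried by $E$ form an ideal $I_E$. Since the dominated elements are dense, this holds as soon as the product $(\one_E\omega)\omega$ is carried by $E$. We first show that a homogeneous random walk either never enters an absorbing set or enters it very quickly, at a rate that does not depend on the set.

\begin{lemma}\label{l-dichotomy}
Let $\rho\in\fA$ be a probability measure with $\|\chi\rho\|\in\{0,1\}$ for all $\chi\in\Delta$, and let $\lambda>1$. There is $Z<\infty$ such that every absorbing set $E$ satisfies either $\rho^m(E)=0$ for all $m\in\bN$, or
$$\rho^m(\Omega\setminus E)\le Z\lambda^{-m}\quad\text{for all }m\in\bN.$$
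\end{lemma}

\begin{proof}
Put $w_E(c)=c(\Omega\setminus E)$. The norm of $c$ in $\fA/I_E$ is $w_E(|c|)$, and $w_E(bc)\le\|b\|w_E(c)$ for $b,c\ge0$.

Suppose that $\rho^j(E)>0$ for some $j\in\bN$. A character $\chi$ that annihilates $I_E$ vanishes almost everywhere on $E$. Since $|\chi|$ is a character, $\|\chi\rho\|^j=\|\chi\rho^j\|<1$, and so $\chi\rho=0$. Thus $\rho$ is quasinilpotent in $\fA/I_E$, and
$$Z_E:=\sum_{m\ge0}\lambda^mw_E(\rho^m)<\infty.$$
It remains to show that $Z_E$ is bounded over these sets $E$.

If it is not, take a sequence of them with $Z_E\to\infty$, and consider the positive linear functionals
$$\psi_E(c)=Z_E^{-1}\sum_{m\ge0}\lambda^mw_E(\rho^mc).$$
They satisfy $\psi_E(\delta)=1$ and $\psi_E(bc)\le\|b\|\psi_E(c)$ for $b,c\ge0$, so they have norm one. Moreover, $\lambda\psi_E(\rho c)=\psi_E(c)-w_E(c)/Z_E$. A weak-$*$ cluster point $\psi$ is therefore positive and satisfies
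$$\psi(\delta)=1,\qquad\psi(bc)\le\|b\|\psi(c),\qquad\psi(\rho c)=\lambda^{-1}\psi(c)\qquad(b,c\ge0).$$

Let $\fA$ act by multiplication on its completion with respect to the seminorm $c\mapsto\psi(|c|)$, and denote the operator norm by $\|\cdot\|_\psi$. Then $\|b\|_\psi\le\lambda^{-1}$ whenever $|b|\le\rho$, while $\|\rho^m\|_\psi\ge\psi(\rho^m)=\lambda^{-m}$. So $\rho$ has spectral radius $\lambda^{-1}$ in the commutative Banach algebra generated by these operators. Hence there is $\chi\in\Delta$ with $|\pair\chi\rho|=\lambda^{-1}$ and $|\pair\chi b|\le\|b\|_\psi$ for all $b$. By \eqref{eq-chia}, $\|\chi\rho\|=\lambda^{-1}$, contrary to the assumption.
\end{proof}

The next lemma is the main estimate. Lemma~\ref{l-dichotomy} will show that a smoothed density, evaluated along the random walk, soon stops changing its order of magnitude. From then on $L^1$-norms can be estimated by Plancherel's theorem.

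\begin{lemma}\label{l-visible}
Let $a,b$ be dominated by $\omega$, and let $\|\chi a\|\in\{0,\|a\|\}$ for all $\chi\in\Delta$. Suppose that $\widehat a=\widehat b$, and that some $\chi_0\in\Delta$ satisfies $\chi_0a\ne0$ and $\chi_0b=0$. Then $a$ is quasinilpotent.
\end{lemma}

\begin{proof}
We may assume that the $\rho_k=|a_k|$ are probability measures with $\rho_k\le C\omega_k$. Put $\rho=|a|$. Fix $\lambda>1$ and let $Z$ be given by Lemma~\ref{l-dichotomy}. Since $\lambda$ is arbitrary, it suffices to prove that
\begin{equation}\label{eq-goal}
\|a^{m+1}\|\le2Z\lambda^{-m}\quad\text{for each }m\in\bN.
\end{equation}
Fix $m$.

\emph{Step 1: Smoothing.}
Since $|\chi_0|$ is a character, it equals $1$ almost everywhere for $\rho^{m+1}$ and $0$ almost everywhere for $|b|\rho^m$. Hence $\|\rho^{m+1}-|b|\rho^m\|=1+\|b\|$.

Choose a probability density $\varphi_k\in C_c(G_k)$ whose support is so close to $0$ that $\|c\ast\varphi_k\|_1\ge\|c\|-1/k$ for the two measures $c=a_k^{\ast(m+1)}$ and $c=\rho_k^{\ast(m+1)}-|b_k|\ast\rho_k^{\ast m}$. Put
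$$h_k=a_k^{\ast m}\ast\varphi_k,\qquad f_k=\rho_k^{\ast(m+1)}\ast\varphi_k,\qquad f_k'=|b_k|\ast\rho_k^{\ast m}\ast\varphi_k.$$
Then $\int\min(f_k,f_k')\,\di x\to0$, and we have $|a_k\ast h_k|\le f_k$ and $|b_k|\ast|h_k|\le f_k'$. Let $g_k$ be the conjugate sign of $a_k\ast h_k$ on $\{f_k>f_k'\}$, and zero elsewhere. It follows that
\begin{equation}\label{eq-step1}
\lim_k\int g_k\,(a_k\ast h_k)\,\di x=\|a^{m+1}\|,\qquad\lim_k\int|g_k|\,(|b_k|\ast|h_k|)\,\di x=0.
\end{equation}

\emph{Step 2: The density stabilises.}
The function $u_k=\omega_k\ast\varphi_k$ is a continuous probability density. Let $V,X,Y$ be independent with distributions $\varphi_k\,\di x$, $\rho_k^{\ast m}$ and $\rho_k$. Almost surely, $u_k$ is positive at $V+X$ and at $V+X+Y$. We claim that, for every sequence $R_k\to\infty$,
\begin{equation}\label{eq-step2}
\lim_kp_k\le2Z\lambda^{-m},\quad\text{where}\quad p_k=\mathbb P\Big(\Big|\log\frac{u_k(V+X+Y)}{u_k(V+X)}\Big|>R_k\Big).
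\end{equation}

Define
$$\Phi_k(v)=\iint\frac{u_k(v+x+y)}{u_k(v+x)}\,\omega_k(\di x)\,\omega_k(\di y),$$
where the quotient is $\infty$ if its denominator vanishes. Then
$$\bE\,\Phi_k(V)=\int\!\!\int_{\{u_k>0\}}u_k(x+y)\,\di x\,\omega_k(\di y)\le1.$$
Fix $B>1$, and let $p_k(v)$ be the probability in \eqref{eq-step2} with $V$ replaced by $v$. By Markov's inequality there is $v_k\in G_k$ with $\Phi_k(v_k)\le B$ and $p_k(v_k)\ge p_k-1/B$.

Choose $M\in\bN$ with $Z\lambda^{-M}<1/2$. Let $t_k$ be a median of $u_k(v_k+\cdot)$ under $\rho_k^{\ast M}$. It is positive, because $\Phi_k(v_k)<\infty$. Put $U_k=u_k(v_k+\cdot)/t_k$, and define $U:\Omega\to[0,\infty]$ by $U(x)=\lim_kU_k(x_k)$.

For $s,s'>0$, the bound $\Phi_k(v_k)\le B$ gives
$$(\omega_k\otimes\omega_k)\{(x,y):U_k(x)\le s,\ U_k(x+y)\ge s'\}\le Bs/s'.$$
So the product $(\one_{\{U<s\}}\omega)\omega$ gives mass at most $Bs/s'$ to $\{U>s'\}$. Letting $s\to0$ shows that $\{U=0\}$ is absorbing, and letting $s'\to\infty$ shows that $\{U<\infty\}$ is absorbing.

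By the choice of $t_k$ we have $\rho^M(U>0)\ge1/2$ and $\rho^M(U<\infty)\ge1/2$. Thus $\{U=0\}$ must satisfy the first alternative of Lemma~\ref{l-dichotomy}, and $\{U<\infty\}$ the second. This gives
$$\rho^j(U\in\{0,\infty\})\le Z\lambda^{-j}\quad\text{for all }j\in\bN.$$
On the event defining $p_k(v_k)$, one of $|\log U_k(X)|$ and $|\log U_k(X+Y)|$ exceeds $R_k/2$. Hence $\lim_kp_k(v_k)\le Z\lambda^{-m}+Z\lambda^{-m-1}$. Since $Z$ does not depend on $B$, letting $B\to\infty$ proves \eqref{eq-step2}.

\emph{Step 3: An $L^2$-estimate.}
For $R\in\bN$ choose a smooth compactly supported function $F_R:\bR\to[0,1]$ that equals $1$ on $[-R,R]$, and put $F_R(-\infty)=0$. By Fourier inversion,
$$F_R(s)=\int_\bR\re^{(1/2+\ri t)s}\vartheta_R(t)\,\di t$$
for some $\vartheta_R\in L^1(\bR)$. We have $|h_k|\le\rho_k^{\ast m}\ast\varphi_k\le C_1u_k$, with $C_1$ independent of $k$. For $c\in M(G_k)$ put
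$$J_{k,R}(c)=\int\!\!\int_{\{u_k>0\}}F_R\Big(\log\frac{u_k(x+y)}{u_k(x)}\Big)g_k(x+y)h_k(x)\,\di x\,c(\di y).$$
Inserting the formula for $F_R$ yields
$$J_{k,R}(c)=\int_\bR\vartheta_R(t)\int g_k\,u_k^{1/2+\ri t}\,\big(c\ast(h_ku_k^{-1/2-\ri t})\big)\,\di x\,\di t.$$
The functions $g_ku_k^{1/2+\ri t}$ and $h_ku_k^{-1/2-\ri t}$, set to zero where $u_k=0$, have $L^2$-norm at most $1$ and $C_1$, respectively. By Plancherel's theorem,
$$|J_{k,R}(c)|\le C_1\|\vartheta_R\|_1\,\|\widehat c\|_\infty.$$

Since $\|\widehat{a_k}-\widehat{b_k}\|_\infty\to0$, we can let $R_k\to\infty$ so slowly that $J_{k,R_k}(a_k-b_k)\to0$. By \eqref{eq-step1} we have $J_{k,R_k}(b_k)\to0$, and hence $J_{k,R_k}(a_k)\to0$. On the other hand, $|h_k|\le\rho_k^{\ast m}\ast\varphi_k$ implies
$$\Big|\int g_k\,(a_k\ast h_k)\,\di x-J_{k,R_k}(a_k)\Big|\le p_k.$$
Together with \eqref{eq-step1} and \eqref{eq-step2}, this proves \eqref{eq-goal}.
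\end{proof}

\begin{proof}[Proof of Theorem~\ref{t-visible}]
Choose a common base for $a$ and $b$, and let $\chi\in\Delta$. We show that $\pair\chi{a-b}=0$.

If $\chi b=0$, then either $\chi a=0$, or $a$ is quasinilpotent by Lemma~\ref{l-visible}. In both cases $\pair\chi a=0=\pair\chi b$. The case $\chi a=0$ is symmetric.

Otherwise $|\chi|=1$ almost everywhere for $|a|$ and for $|b|$. Put
$$c=(\overline\chi|a|)(\overline\chi|b|)(a-b).$$
Then $|c|\le|a||b|(|a|+|b|)$, so $c$ is dominated by the base. A character vanishes $|c|$-almost everywhere if it vanishes on $|a|$ or on $|b|$, and it has modulus one $|c|$-almost everywhere otherwise. Also $\widehat c=0$. If $c\neq 0$, Lemma~\ref{l-visible} applies to the pair $(c,0)$ with $\chi_0=1$. So $c$ is quasinilpotent, and
$$0=\pair\chi c=\|a\|\,\|b\|\,\pair\chi{a-b}.\qedhere$$
\end{proof}

\begin{corollary}\label{c-dense}
For every group algebra $L\subset N$, the homomorphism $z\mapsto z_L$ from $\Gamma^*$ to $X$ has dense range.
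\end{corollary}

\begin{proof}
Otherwise there is $\ell\in L\setminus\{0\}$ whose Fourier transform vanishes on the range. Then $\iota(\ell)$ is homogeneous, and its characteristic function is zero by \eqref{eq-restriction}. By Theorem~\ref{t-visible} it is quasinilpotent, and hence so is $\ell=\theta(\iota(\ell))$. This is impossible, since $N$ is semisimple.
\end{proof}

\section{The factors coming from a group algebra}\label{S6}

\subsection{Elementary functions}
Let $X$ be a locally compact abelian group. Call $F:X\to\bT$ \emph{elementary} if $F=1$ outside a coset $x_0+\Lambda$ of an open subgroup, and one of the following holds for $x\in\Lambda$:
\begin{enumerate}
\item[(E1)] $\Lambda$ is compact, and $F(x_0+x)=-\xi(x)$ for a continuous character $\xi$ of $\Lambda$.
\item[(E2)] $\Lambda\cong\bR\times Y$ with $Y$ compact, and $F(x_0+x)=(q(x)-\ri)/(q(x)+\ri)$, where $q$ is the first coordinate.
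\end{enumerate}
In both cases $F-1$ is square integrable, and by Lemma~\ref{l-Blaschke} it is the transform of a measure. It is therefore the Fourier transform of an integrable function. The following is a standard topological fact, which we prove in the form needed here.

\begin{lemma}\label{l-elementary}
Every zero-free function $F$ with $F-1\in C_0(X)$ is a product of finitely many elementary functions and a function $\re^g$ with $g\in C_0(X)$.
\end{lemma}

\begin{proof}
The group $X$ has an open subgroup $\bR^d\times Y$ with $Y$ compact \cite[Thm.~2.4.1]{Rudin}. Outside finitely many of its cosets we have $|F-1|<1/2$, and there we take the principal logarithm $\operatorname{Log}F$. So we may assume that $X=\bR^d\times Y$.

Let $d=0$, let $Y_0$ be the identity component of $Y$, and let $y\in Y$. By van Kampen's theorem~\cite{vK}, on $y+Y_0$ the function $F$ is a character times the exponential of a continuous function. Extend both to $Y$. The quotient of $F$ by their product is close to $1$ on a neighbourhood of $y+Y_0$, and this neighbourhood contains $y+\Lambda$ for an open subgroup $\Lambda$. So $F$ is a character times an exponential on $y+\Lambda$. By compactness, a single open subgroup works for all $y$. Its finitely many cosets give factors of type (E1).

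Let $d\ge1$. For each $y\in Y$, let $g(\cdot,y)$ be the continuous logarithm of $F(\cdot,y)$ on $\bR^d$ that tends to $0$ along the negative first coordinate axis. Then $g$ is jointly continuous. For $x$ outside a large ball, $g(x,y)-\operatorname{Log}F(x,y)$ is continuous with values in $2\pi\ri\bZ$. If $d\ge2$, the complement of the ball is connected, so this difference vanishes and $g\in C_0(X)$.

If $d=1$, the difference equals $2\pi\ri m(y)$ for large positive $x$. Here $m:Y\to\bZ$ is continuous, hence constant on the cosets of an open subgroup of $Y$. Functions of type (E2) realise the winding numbers $1$ and $-1$, according to the orientation of $q$. Dividing $F$ by finitely many of them reduces to the case $m=0$, in which $g\in C_0(X)$.
\end{proof}

\subsection{Approximate homomorphisms}
The first of the next two lemmas is well known, see Kazhdan~\cite{Kazhdan}. The second is a local variant of Hyers' theorem~\cite{Hyers}, which we prove with rotation numbers. In both, $\Gamma$ is a locally compact abelian group and $0<\varepsilon<10^{-3}$.

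\begin{lemma}\label{l-Ulam}
Let $\xi:\Gamma\to\bT$ be continuous, with $\xi(x+y)=\xi(x)\xi(y)\re^{\ri c(x,y)}$ and $|c|\le\varepsilon$. Then $\xi$ is uniformly within $\varepsilon$ of a continuous character.
\end{lemma}

\begin{proof}
The identity $c(x,y)+c(x+y,w)=c(y,w)+c(x,y+w)$ holds modulo $2\pi$, and hence exactly. Let $b(x)$ be the value of a fixed invariant mean at $c(x,\cdot)$. Then $|b|\le\varepsilon$ and $c(x,y)+b(x+y)=b(x)+b(y)$. So $\xi\re^{\ri b}$ is a homomorphism. It is within $3\varepsilon$ of $1$ on a neighbourhood of $0$, and is therefore continuous.
\end{proof}

Below, $\bR\cup\{\infty\}$ is the one-point compactification of $\bR$.

\begin{lemma}\label{l-local}
Let $P:\Gamma\to\bR\cup\{\infty\}$ be continuous. Suppose that $|P(w)-1|\le\varepsilon$ for some $w\in\Gamma$, and that
\begin{equation}\label{eq-approx}
|P(x\pm y)-(P(x)\pm P(y))|\le\varepsilon\quad\text{whenever }|P(x)|,|P(y)|\le20.
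\end{equation}
Then there are an open subgroup $\Lambda$, a number $\tau\in\{0\}\cup[1,\infty)$ and a continuous homomorphism $q:\Lambda\to\bR/\tau\bZ$ such that:
\begin{enumerate}
\item[(a)] if $|P(x)|\le1/2$, then $x\in\Lambda$ and $q(x)$ has a representative within $9\varepsilon$ of $P(x)$;
\item[(b)] if $x\in\Lambda$ and $q(x)$ has a representative in $(-1,1)$, then $|P(x)|\le2$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, $|P(jw)-j|\le(2|j|+1)\varepsilon$ for integers $|j|\le12$. Let $U=\{|P|\le2\}$. For $x\in U$ define $x_0=0$ and $x_{m+1}=x_m+x-j_mw$, where $j_m$ is an integer nearest to $P(x_m)+P(x)$. Inductively we find $|P(x_m)|\le1$, $|j_m|\le3$ and
$$|P(x_{m+1})-P(x_m)-P(x)+j_m|\le9\varepsilon.$$
Put $n_m(x)=j_0+\ldots+j_{m-1}$, so that $x_m=mx-n_m(x)w$. Let $Q(x)$ be the limit of $n_m(x)/m$ along the ultrafilter. Summing the last inequality gives $|Q(x)-P(x)|\le9\varepsilon$.

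Let $x,y,x+y\in U$, and put $d_m=n_m(x)+n_m(y)-n_m(x+y)$. Then $d_mw=(x+y)_m-x_m-y_m$, so $|P(d_mw)|\le3+2\varepsilon$. We have $d_0=0$ and $|d_{m+1}-d_m|\le9$. If $|d_m|\le3$, then $|d_{m+1}|\le12$, and hence $|d_{m+1}|\le3+27\varepsilon<4$. So $|d_m|\le3$ for all $m$, and $Q(x+y)=Q(x)+Q(y)$.

Put $W=\{x\in U:|Q(x)|<1\}$. This set is symmetric, and it contains the neighbourhood $\{|P|\le1/2\}$ of $0$. If $x,y\in W$ and $|Q(x)+Q(y)|<1$, then $x+y\in U$ by \eqref{eq-approx}, and so $x+y\in W$.

Let $D\subset\Gamma\times\bR$ be the group generated by the graph of $Q$ on $W$. Finitely many numbers in $(-1,1)$ with sum in $(-1,1)$ can be ordered so that all partial sums lie in $(-1,1)$. Therefore $D\cap(\Gamma\times(-1,1))$ is exactly that graph. In particular, $\{t:(0,t)\in D\}=\tau\bZ$ with $\tau=0$ or $\tau\ge1$.

Let $\Lambda$ be the projection of $D$ to $\Gamma$, and put $q(x)=\{t:(x,t)\in D\}$. Then $\Lambda$ is an open subgroup, $q$ is a homomorphism, and (a) and (b) hold. Finally, $|Q(x)|<1/m$ whenever $x,2x,\ldots,mx\in W$, so $q$ is continuous.
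\end{proof}

\subsection{Construction of the Blaschke measures}
We return to a group algebra $L\subset N$ and the group $X$ from the end of Section~\ref{S4}.

\begin{proposition}\label{p-lift}
For every elementary function $F$ on $X$ there are Blaschke measures $\beta_k\in M(G_k)$ such that $\beta=[\beta_k]$ satisfies $\widehat\beta(z)=F(z_L)$ for all $z\in\Gamma^*$.
\end{proposition}

\begin{proof}
It suffices to define $\beta_k$ for almost all $k$. Since $F-1$ is the Fourier transform of an element of $L$, \eqref{eq-restriction} gives continuous functions $F_k$ on $\Gamma_k$ with
$$F(z_L)=\lim_kF_k(z_k),\quad z\in\Gamma^*.$$
By \eqref{eq-transfer}, $|F_k|\to1$ uniformly, so we may assume that $|F_k|=1$.

Again by \eqref{eq-transfer}, the range of $z\mapsto F(z_L)$ is closed. By Corollary~\ref{c-dense} it therefore equals $F(X)$. Any point at which $F=-1$ can serve as $x_0$, so we may take $x_0=z^0_L$ with $z^0\in\Gamma^*$. Translating $\widehat{\beta_k}$ by $z_k^0$ preserves the class of Blaschke measures, so we may assume that $x_0=0$.

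\emph{Type} (E1). The function $\one_\Lambda$ is also the Fourier transform of an element of $L$. Hence $\one_\Lambda(z_L)=\lim_kA_k(z_k)$ with continuous functions $A_k$. Put $\Lambda_k=\{|A_k|>1/2\}$. Then $z_L\in\Lambda$ if and only if $z_k\in\Lambda_k$ for almost all $k$.

The open set $\Lambda_k$ is a subgroup for almost all $k$, since a sequence of counterexamples would contradict the fact that $\{z:z_L\in\Lambda\}$ is a subgroup. By \eqref{eq-transfer}, the function $-F_k$ satisfies the assumption of Lemma~\ref{l-Ulam} on $\Lambda_k$, with $\varepsilon_k\to0$. Let $\xi_k$ be the resulting character, and define $\beta_k$ by \eqref{eq-B1} with $\Lambda_k$, $\xi_k$ and $r=0$.

\emph{Type} (E2). Write $F_k=(P_k-\ri)/(P_k+\ri)$ with continuous functions $P_k:\Gamma_k\to\bR\cup\{\infty\}$, and put $P(z)=\lim_kP_k(z_k)$. On the subgroup $\Gamma'=\{z:z_L\in\Lambda\}$ we have $P(z)=q(z_L)$, and elsewhere $P(z)=\infty$. Thus $P:\Gamma'\to\bR$ is a homomorphism. It is onto, because $z\mapsto F(z_L)$ has range $F(X)$. By \eqref{eq-transfer}, Lemma~\ref{l-local} applies to $P_k$ for almost all $k$, with $\varepsilon_k\to0$. Let $\Lambda_k$, $\tau_k$ and $q_k$ be the resulting objects.

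Let $D^*$ be the group of all $(z,s)\in\Gamma^*\times\bR$ such that $z_k\in\Lambda_k$ for almost all $k$ and suitable representatives of $q_k(z_k)$ converge to $s$. We claim that $D^*$ is the graph of $P$ on $\Gamma'$.

By (a), $D^*$ contains $(z,P(z))$ whenever $|P(z)|<1/2$. These $z$ generate $\Gamma'$, since $P$ is onto, so $D^*$ contains the graph. Conversely, let $(z,s)\in D^*$, and choose $y\in\Gamma'$ with $P(y)=s$. Then $(m(z-y),0)\in D^*$ for all $m\in\bN$, and (b) gives $|P(m(z-y))|\le2$. Hence $z-y\in\Gamma'$ and $P(z-y)=0$. This proves the claim.

In particular, $(0,s)\notin D^*$ for $s\neq0$. So either $\tau_k=0$ for almost all $k$, or $\tau_k\to\infty$. Identify $q_k(z_k)$ with a representative of least modulus, and put $q_k=\infty$ outside $\Lambda_k$. The claim then says that
\begin{equation}\label{eq-qlimit}
\lim_kq_k(z_k)=P(z)\quad\text{in }\bR\cup\{\infty\},\quad z\in\Gamma^*.
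\end{equation}

If $\tau_k=0$ for almost all $k$, define $\beta_k$ by \eqref{eq-B2} with $\Lambda_k$ and $q_k$. If $\tau_k\to\infty$, define $\beta_k$ by \eqref{eq-B1} with $\Lambda_k$, $\xi_k=\exp(2\pi\ri q_k/\tau_k)$ and $(1+r_k)/(1-r_k)=\tau_k/\pi$. In this case a direct calculation gives, on $\Lambda_k$,
$$\frac{r_k-\xi_k}{1-r_k\xi_k}=\frac{T_k-\ri}{T_k+\ri},\qquad T_k=\frac{\tau_k}\pi\tan\frac{\pi q_k}{\tau_k}.$$
We have $|T_k|\ge|q_k|$, and $T_k-q_k\to0$ along sequences on which $q_k$ is bounded. In both cases, \eqref{eq-qlimit} yields $\widehat\beta(z)=(P(z)-\ri)/(P(z)+\ri)=F(z_L)$.
\end{proof}

\section{Proofs of the main results}\label{S7}

\begin{proof}[Proof of Theorem~\ref{t-main1}]
Suppose that the theorem fails for some $K$. Then there are groups $G_k$ and measures $\mu_k\in M(G_k)$ with $\|\mu_k\|,\|\mu_k^{-1}\|\le K$, such that $\mu_k$ has no factorisation as in \eqref{eq-main1} with $p\le k$ and $\|\nu\|\le k$. Choose a base dominating $\mu=[\mu_k]$ and its inverse $[\mu_k^{-1}]$, and let $N$, $\theta$ and $\iota$ be as in Proposition~\ref{p-semigroup}.

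By Theorem~\ref{t-Taylor}, $\theta(\mu)$ is the product of an exponential and finitely many factors $\alpha\delta_e+\ell$. Each of these is invertible in $\bC\delta_e+L$, for a group algebra $L$ containing $\ell$. We may assume that $\alpha=1$. Indeed, non-zero scalars can be moved into the exponential. If $\alpha=0$, then $\delta_e\in L$, and we write $\ell=\delta_e+(\ell-\delta_e)$.

Apply Lemma~\ref{l-elementary} to each of the zero-free functions $1+\widehat\ell$. We obtain group algebras $L_1,\ldots,L_p$, not necessarily distinct, elementary functions $F_1,\ldots,F_p$ on the corresponding dual groups, and $g\in C(\Delta)$ such that
$$\pair\chi\mu=\re^{g(\chi)}\prod_{j=1}^pF_j(\chi_{L_j}),\quad\chi\in\Delta,$$
where $F_j(\infty)=1$. Choose $\ell_j\in L_j$ with $\widehat{\ell_j}=F_j-1$, and put $a_j=\iota(\ell_j)$. By \eqref{eq-restriction}, $\delta+a_j$ has Gelfand transform $\chi\mapsto F_j(\chi_{L_j})$. So it is invertible, and the Arens--Royden theorem gives $\nu'\in\fA$ with
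$$\mu=(\delta+a_1)\cdots(\delta+a_p)\exp(\nu').$$

By Proposition~\ref{p-lift} there are Blaschke measures $\beta_{j,k}$ such that $\beta_j=[\beta_{j,k}]$ and $\delta+a_j$ have the same characteristic function. By Example~\ref{ex-hom}, both $a_j$ and $\beta_j-\delta$ are homogeneous. Their difference is therefore quasinilpotent by Theorem~\ref{t-visible}. Since $\beta_j$ is invertible in $\fM$, it follows that $\beta_j^{-1}(\delta+a_j)-\delta$ is quasinilpotent, so $\beta_j^{-1}(\delta+a_j)$ is an exponential in $\fM$. Hence
$$\mu=\beta_1\cdots\beta_p\exp(\nu)\quad\text{for some }\nu=[\nu_k]\in\fM.$$

This means that the measures
$$\mu_k\ast\beta_{1,k}^{-1}\ast\ldots\ast\beta_{p,k}^{-1}\ast\exp(-\nu_k)$$
have distance tending to zero from $\delta_0$. For almost all $k$ they are thus exponentials of measures of norm at most $1$. For these $k$, the measure $\mu_k$ is a product of $p$ Blaschke measures and the exponential of a measure of norm at most $1+\sup_k\|\nu_k\|$. For large $k$ this contradicts the choice of $\mu_k$.
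\end{proof}

\begin{proof}[Proof of Corollary~\ref{c-log}]
(a) Since $|\widehat{\beta_j}|=1$, we have $\log|\widehat\mu|=\operatorname{Re}\widehat\nu$. This is the characteristic function of $(\nu+\overline{\check\nu})/2$.

(b) Take $G=\bZ$. The circle has no proper open subgroup and no non-zero continuous homomorphism to $\bR$. So the transforms of the Blaschke measures are the stated factors, up to constants of modulus one. The product of these constants is moved into $g$.

(c) By (a), $\log f=\sum_lc_l\zeta^l$ with $\sum_l|c_l|\le C(K)$ and $c_{-l}=\overline{c_l}$. Up to a constant of modulus one, $f_+=\exp(c_0/2+\sum_{l>0}c_l\zeta^l)$. The exponent has norm at most $C(K)/2$.
\end{proof}

The proof of Theorem~\ref{t-main2} uses second differences of $\Psi$, which also appear in Khartov's criteria~\cite{Kh23}. We turn them into an identity in $M(\bR^n)$ and evaluate it at an arbitrary character.

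\begin{proof}[Proof of Theorem~\ref{t-main2}]
Let $\mu$ be invertible. By Theorem~\ref{t-BL} it belongs to $\CLK$, and it is quasi-infinitely divisible if it is a probability distribution. It has an atom, because the continuous measures form a proper ideal of $M(\bR^n)$.

Conversely, let $\mu\in\CLK$ have an atom at $x_0$. For $h,z\in\bR^n$,
$$\Psi(z+2h)-2\Psi(z+h)+\Psi(z)=-h^TAh+\int_{\bR^n}\re^{\ri z^Tx}(\re^{\ri h^Tx}-1)^2\,\nu(\di x).$$
Since $|\re^{\ri h^Tx}-1|^2$ is bounded by a constant times $\min(1,|x|^2)$, the right-hand side equals $\widehat{\nu_h}(z)$ for some $\nu_h\in M(\bR^n)$. Put $\mu_h(\di x)=\re^{\ri h^Tx}\mu(\di x)$, so that $\widehat{\mu_h}=\widehat\mu(\cdot+h)$. Comparing characteristic functions gives
\begin{equation}\label{eq-square}
\mu_h\ast\mu_h=\mu\ast\mu_{2h}\ast\exp(-\nu_h),\quad h\in\bR^n.
\end{equation}

Suppose that $\mu$ is not invertible. Then $\chi(\mu)=0$ for some character $\chi$ of $M(\bR^n)$, and \eqref{eq-square} gives $\chi(\mu_h)=0$ for all $h$. On the measures that are absolutely continuous with respect to $|\mu|$, the functional $\chi$ is integration of some $g\in L^\infty(|\mu|)$. So $\widehat{g\mu}(h)=\chi(\mu_h)=0$ for all $h$, and $g=0$ holds $|\mu|$-almost everywhere.

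Since $\delta_{x_0}$ is absolutely continuous with respect to $|\mu|$, we obtain $\chi(\delta_{x_0})=0$. This is impossible, because $\delta_{x_0}$ is invertible.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{c-Doeblin} and~\ref{c-factors}]
By Theorem~\ref{t-main2}, a quasi-infinitely divisible distribution has an atom if and only if it is invertible. Theorem~\ref{t-BL} and the uniqueness of the characteristic triplet turn this into the condition of Corollary~\ref{c-Doeblin}. If $\mu$ is symmetric, then $\nu$ is even, whereas each $\tau_u$ is odd. So $\nu$ is the even part of $\nu-\sum_jm_j\tau_{u_j}$, and the condition on $\nu$ reduces to $|\nu|(\bR^n)<\infty$.

In Corollary~\ref{c-factors}, the measure $\mu_1\ast\mu_2$ is invertible by Theorem~\ref{t-main2}. Hence so are $\mu_1$ and $\mu_2$, and they are quasi-infinitely divisible by Theorem~\ref{t-BL}.
\end{proof}

\section{Further applications to quasi-infinitely divisible distributions}\label{S8}

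Together, the two main theorems bound the quasi-L\'evy measure of any quasi-infinitely divisible distribution with an atom, independently of the dimension.

\begin{theorem}[Uniform description of the quasi-L\'evy measure]\label{t-levy}
Let $\mu$ be a quasi-infinitely divisible distribution on $\bR^n$ with an atom and with quasi-L\'evy measure $\nu$. Put $K=\|\mu^{-1}\|$.\\
(a) Away from zero, $\nu=\nu_0+\nu_1+\ldots+\nu_p$ with $p\le C(K)$ and $\|\nu_0\|\le C(K)$. Here each of $\nu_1,\ldots,\nu_p$ is the image of
$$\sum_{l\in\bZ\setminus\{0\}}\re^{\ri sl}\,\frac{r^{|l|}}l\,\delta_l\qquad\text{or}\qquad\re^{\ri st}\,\frac{\re^{-|t|}}t\,\di t$$
under $t\mapsto tu$, for some $u\in\bR^n\setminus\{0\}$, $s\in\bR$ and $r\in[0,1)$.\\
(b) The even part $(\nu+\check\nu)/2$ has total variation at most $C(K)$. If $\mu$ is symmetric, then
$$\tfrac12\log K\le|\nu|(\bR^n)\le C(K).$$
\end{theorem}

\begin{proof}
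The inverse exists by Theorem~\ref{t-main2}, and $K\ge1=\|\mu\|$. Factorise $\mu$ by Theorem~\ref{t-main1}. The factors have the characteristic functions \eqref{eq-BRn}, and they are constant if $u=0$. Their L\'evy type measures can be read off from \eqref{eq-logB} and from
$$\frac{q-\ri}{q+\ri}=-\exp\int_\bR(\re^{\ri tq}-1)\frac{\re^{-|t|}}t\,\di t,\quad q\in\bR.$$
Part (a) now follows from the uniqueness of the L\'evy type measure \cite[Rem.~2.6]{BL25}.

The function $|\widehat\mu|$ has L\'evy type measure $(\nu+\check\nu)/2$. So the upper bound in (b) follows from Corollary~\ref{c-log}~(a) and the same uniqueness. If $\mu$ is symmetric, then $\mu^{-1}=\exp(\nu(\bR^n)\delta_0-\nu)$, which gives the lower bound.
\end{proof}

We do not have a criterion for arbitrary continuous distributions. However, Theorem~\ref{t-main2} applies whenever an atom appears after an infinitely divisible factor has been removed. Here is one instance.

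\begin{corollary}[Densities with a jump]\label{c-jump}
Let $\mu$ be a probability distribution on $\bR$ with a density $f$ of bounded variation, and suppose that the distributional derivative $Df\in M(\bR)$ has an atom. Then $\mu$ is quasi-infinitely divisible if and only if $\mu+Df$ is invertible. If $Df$ has no continuous singular part, this is equivalent to
$$\inf_{z\in\bR}\,(1+|z|)\,|\widehat\mu(z)|>0.$$
\end{corollary}

\begin{proof}
The signed measure $\mu'=\mu+Df$ has an atom, and $\widehat\mu(z)=\widehat{\mu'}(z)/(1-\ri z)$. The function $1/(1-\ri z)$ is an infinitely divisible characteristic function.

If $\mu$ is quasi-infinitely divisible, then $\mu'\in\mathrm{CLK}^1$, so $\mu'$ is invertible by Theorem~\ref{t-main2}. If $\mu'$ is invertible, then it satisfies \eqref{eq-BL} with $c=1$ and real $\nu_0$, so $\mu$ is quasi-infinitely divisible.

The last assertion follows from a theorem of Wiener and Pitt~\cite{WP}: a measure on $\bR$ without continuous singular part is invertible if and only if its characteristic function is bounded away from zero.
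\end{proof}

Finally, invertibility in Theorem~\ref{t-main2} cannot be replaced by a lower bound for $|\widehat\mu|$. The reason is the classical Wiener--Pitt phenomenon.

\begin{example}\label{ex-WP}
Let $\rho$ be a continuous symmetric probability distribution on $\bR$ whose convolution powers are mutually singular, see \cite[Sect.~5.3]{Rudin}. Put $\mu=(\delta_0+\rho\ast\rho)/2$. Then $\widehat\mu\ge1/2$, and the discrete part of $\mu$ has constant characteristic function $1/2$.

The measures $\eta_m=\sum_{j=0}^{m-1}(-1)^j\rho^{\ast2j}$ satisfy $\|\eta_m\|=m$ and $\|\mu\ast\eta_m\|\le1$. So $\mu$ is not invertible, and by Theorem~\ref{t-main2} it is not quasi-infinitely divisible.

It also follows that $\ri$ or $-\ri$ lies in the spectrum of $\rho$. Hence $-1$ lies in the spectrum of the invertible measure $\mu'=\exp(\pi\rho)$, although $\widehat{\mu'}>0$. Thus $1/(1+\widehat{\mu'})$ is not the characteristic function of any complex measure. In particular, the logarithm in Corollary~\ref{c-log}~(a) cannot be replaced by an arbitrary function that is analytic on $(0,\infty)$.
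\end{example}

\end{document}
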